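\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\bS}{\mathbf S}
\newcommand{\bx}{\mathbf x}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Global uniqueness and stability in inverse scattering\\ for a topological waveguide}
\author{Claude}
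\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear inverse scattering problem for a two-dimensional Dirac operator with a linear domain wall. Bal, Wang and Wang proved uniqueness for its linearization, and for small scalar potentials in a finite-dimensional space. We show that a bounded measurable Hermitian potential of any size, short-range and vanishing to the left of some vertical line, is determined up to gauge by the reflection coefficients measured on that side. For short-range potentials without any support condition, the scattering matrix determines the electric potential and the magnetic field up to terms independent of the transverse variable. Under additional decay and regularity it also determines the mass term. For compactly supported perturbations we prove Lipschitz stability, with constants that do not depend on the size of the potentials.
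\end{abstract}
\textbf{keywords:} topological insulators, Dirac operator, waveguide, inverse scattering, boundary control, unique continuation

\section{Introduction}

We ask whether the waves guided by the interface between two topological insulators identify a defect of arbitrary strength. The model is the Dirac Hamiltonian
\begin{equation}\label{eq:H}
H=H_0+V,\qquad H_0=D_x\sigma_3-D_y\sigma_2+y\sigma_1,\qquad V=\sum_{j=0}^3v_j(x,y)\sigma_j,
\end{equation}
on $L^2(\R^2;\C^2)$. Here $D_a=-i\partial_a$, the $\sigma_j$ are the identity and the Pauli matrices, and the $v_j$ are real and measurable. We call $v_0$ the electric potential, $v_1$ the mass term and $\partial_xv_2+\partial_yv_3$ the magnetic field. Throughout, $V$ is short-range along the interface:
\begin{equation}\label{eq:SR}
|V(x,y)|\le C\la x\ra^{-h}\quad\text{for some }h>1,\qquad \la x\ra=\sqrt{1+x^2}.
\end{equation}
No decay in $y$ is required. The domain wall $y\sigma_1$ confines waves in $y$, so finitely many modes propagate at each energy $E$. The scattering matrix $S(E)$ that couples them was constructed by Chen and Bal \cite{CB}.

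The inverse problem was posed by Bal, Wang and Wang \cite{BWW}. They observed that for real $\theta\in C_c^\infty(\R^2)$, adding to $V$ the gauge term
\begin{equation}\label{eq:gauge}
V_\theta=(\partial_x\theta)\sigma_3-(\partial_y\theta)\sigma_2
\end{equation}
does not change $S$. For the problem linearized at $V=0$, they proved uniqueness and stability for scalar potentials \cite[Theorem 3.2]{BWW} and uniqueness modulo gauge for Hermitian ones \cite[Theorem B.1]{BWW}. Their nonlinear result \cite[Theorem 3.5]{BWW} covers a neighborhood of $0$ in a finite-dimensional space of scalar potentials. We know of no later result on the nonlinear problem for \eqref{eq:H}.

\medskip

Two lines of work on other operators are close to ours. The first is Belishev's boundary control method \cite{Bel}, which rests on Tataru's unique continuation theorem \cite{Tat}. Isozaki, Kurylev and Lassas \cite{IKL} used it to recover a manifold with cylindrical ends from reflection data on one end. Kurylev and Lassas \cite{KL} used it for smooth Dirac operators on compact manifolds. The second is the high-energy method of Enss and Weder \cite{EW}, adapted to the Dirac operator without a domain wall by Jung \cite{Jung}; see also \cite{NW}, and \cite{BR} for H\"older stability in the Schr\"odinger case. Inverse Born series for Dirac models of waveguide arrays were recently analyzed in \cite{SY} under smallness conditions. None of these results applies to \eqref{eq:H}, whose background is unbounded and whose coefficients are merely measurable.

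We prove the following for the nonlinear problem, with no smallness or finite-dimensionality assumption.
\begin{itemize}
\item If $V$ vanishes for $x<x_L$, the reflection coefficients on the left determine $V$ exactly up to gauge (Theorem \ref{thm:refl}). This includes every bounded Hermitian potential supported in a strip $[x_L,x_R]\times\R$, the class in which \cite{BWW} works.
\item Under \eqref{eq:SR} alone, $S$ determines the electric potential and the magnetic field up to functions of $x$. They are determined uniquely if $V\to0$ as $y\to+\infty$. Under further assumptions so is the mass term (Theorem \ref{thm:SR}).
\item Compactly supported perturbations depend on $S$ in a Lipschitz manner, with explicit constants (Theorem \ref{thm:stab}).
\end{itemize}
Like \cite[Theorem B.1]{BWW}, these results use more entries of $S$ than the subset selected in \cite[Theorem 3.2]{BWW}. Uniqueness modulo gauge for two arbitrary potentials satisfying \eqref{eq:SR} is not proved; Section \ref{sec:conclu} says what is missing.

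Section \ref{sec:prelim} defines the scattering data. Section \ref{sec:main} states and proves the main results, and Section \ref{sec:conclu} concludes. The unique continuation theorem and the high-energy asymptotics used in the proofs are established in the appendix.

\section{Forward and inverse scattering problem}\label{sec:prelim}

Inner products are antilinear in the first argument, and $\hat f(k)=\int e^{-ik\cdot\bx}f(\bx)\,d\bx$ with $\bx=(x,y)$.

\paragraph{Spectral decomposition.}
Let $\fh=L^2(\R_y;\C^2)$ and $\fa=\partial_y+y$. Then
\[
H_0=D_x\sigma_3+A,\qquad A=\begin{pmatrix}0&\fa\\ \fa^*&0\end{pmatrix},\qquad A\sigma_3=-\sigma_3A,\qquad A^2=D_y^2+y^2+\sigma_3 .
\]
Thus $\|H_0u\|^2=\|D_xu\|^2+\|Au\|^2$. Both $H_0$ and $H$ are self-adjoint on $\cD=\cD_0\oplus\cD_0$, where $\cD_0=\{u\in H^1(\R^2):yu\in L^2\}$.

The space $\fh$ is the orthogonal sum of the \emph{levels} $\fh_n=\ker(A^2-2n)$, $n\ge0$. On $L^2(\R_x;\fh_n)$ the operator $H_0$ acts as $D_x\sigma_3+\sqrt{2n}\,\sigma_1$ if $n\geq1$, and as $-D_x$ if $n=0$. We only use energies $E>0$ with $E^2/2\notin\Z$. The propagating modes are indexed by $m=0-$ and by $m=n\pm$ with $n\ge1$ and $2n<E^2$. They are
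\[
\psi_m=(E/|\xi_m|)^{1/2}e^{i\xi_mx}\phi_m(y),\qquad \xi_{n\pm}=\pm\sqrt{E^2-2n},
\]
where $\phi_m\in\fh_n$ is a unit vector with $(\xi_m\sigma_3+A)\phi_m=E\phi_m$. These are the normalized modes $\tilde\psi_m$ of \cite{BWW}. The mode $n+$ travels to the right and $n-$ to the left. We set $\psi_{0+}=0$.

\paragraph{Scattering matrix.}
Let $R(z)=(H-z)^{-1}$ and $R_0(z)=(H_0-z)^{-1}$. The operator $\la x\ra^{-h/2}R_0(z)\la x\ra^{-h/2}$ is compact. Away from the thresholds it extends H\"older continuously to the real axis from either side, because only finitely many levels have spectrum near a given energy. Smooth scattering theory \cite[Chapters 4 and 5]{Yaf} therefore gives the following two facts; see \cite{CB} for the stationary theory of this model.
\begin{enumerate}[(F1)]
\item For a.e.\ $E$, the operator $\la x\ra^{-h/2}R(E+i\eta)\la x\ra^{-h/2}$ converges in norm as $\eta\downarrow0$.
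\item The wave operators $W_\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist and are complete. The unitary operator $\bS=W_+^*W_-$ commutes with $H_0$. In the spectral representation $f\mapsto(2\pi)^{-1/2}(\la\psi_m,f\ra)_m$, it acts at a.e.\ $E>0$ as the matrix
\begin{equation}\label{eq:S}
S_{m,p}(E)=\delta_{m,p}-i\big\la\psi_m,\big(V-VR(E+i0)V\big)\psi_p\big\ra .
\end{equation}
\end{enumerate}
The entries \eqref{eq:S} are the outgoing far-field amplitudes of $\psi_p-R(E+i0)V\psi_p$, which are the data of \cite{BWW}. The $S_{n-,q+}$ are the \emph{reflection coefficients on the left}.

\paragraph{Inverse scattering problem.}
We compare two potentials $V$ and $\tilde V$ satisfying \eqref{eq:SR}, and mark with a tilde every object built from $\tilde V$. We write
\[
V-\tilde V=\sum_{j=0}^3w_j\sigma_j,\qquad d_j=\operatorname*{ess\,lim\,sup}_{E\to+\infty}E^j\|S(E)-\tilde S(E)\|\quad(j=0,1),
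\]
where $\|\cdot\|$ is the operator norm. Unitarity gives $d_0\le2$. If $S=\tilde S$ at a.e.\ large energy, then $d_0=d_1=0$.

We need the gauge invariance of \cite[Proposition 2.1]{BWW} for Lipschitz phases. If $\theta$ is real and Lipschitz, then $e^{i\theta}\cD=\cD$ and $e^{-i\theta}He^{i\theta}=H+V_\theta$. Suppose also that $V_\theta$ satisfies \eqref{eq:SR} and that $e^{i\theta}\to1$ uniformly as $|x|\to\infty$. Then $(e^{i\theta}-1)R_0(i)$ is compact, so the wave operators of $H+V_\theta$ are $e^{-i\theta}W_\pm$. Hence $V$ and $V+V_\theta$ have the same scattering matrix.

\section{Main results}\label{sec:main}

We first treat potentials that vanish on a half-plane. We then use the high-energy limit of $S$ to handle potentials with two infinite tails and to prove stability.

\paragraph{Reconstruction from reflection data.}

\begin{theorem}\label{thm:refl}
Let $V$ and $\tilde V$ be Hermitian, satisfy \eqref{eq:SR} and vanish for $x<x_L$. The following are equivalent.
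\begin{enumerate}[(i)]
\item For each $n\ge0$ and $q\ge1$, the equality $S_{n-,q+}(E)=\tilde S_{n-,q+}(E)$ holds on a set of energies $E>\sqrt{2\max(n,q)}$ of positive measure.
\item $V=\tilde V+V_\theta$ for a real Lipschitz function $\theta$ that vanishes for $x<x_L$.
\end{enumerate}
In particular, the reflection coefficients on the left determine $v_0$, $v_1$ and $\partial_xv_2+\partial_yv_3$, and they determine a scalar potential uniquely.
\end{theorem}

\begin{proof}
A translation in $x$ multiplies $S_{m,p}$ and $\tilde S_{m,p}$ by the same phase, so we take $x_L=0$. Let $\cH_a$ be the space of $L^2$ spinors supported in $\{x\le a\}$.

\emph{Step 1: the data determine the dynamics on $\cH_0$.}
Let $f\in C_c^\infty((-\infty,0);\fh_q)$ and $g\in C_c^\infty((-\infty,0);\fh_n)$ with $n,q\ge0$, and let $E^2>2\max(n,q)$. The one-dimensional Green's functions give
\[
R_0(E+i0)f=i\la\psi_{q+},f\ra\psi_{q+},\qquad R_0(E-i0)g=-i\la\psi_{n-},g\ra\psi_{n-}\qquad\text{on }\{x>0\}.
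\]
We have $R=R_0-R_0(V-VRV)R_0$, and $V$ is supported in $\{x\ge0\}$. Hence (F1) and \eqref{eq:S} give, for a.e.\ such $E$,
\begin{equation}\label{eq:RS}
\big\la g,\big(R(E+i0)-R_0(E+i0)\big)f\big\ra=i\,\la g,\psi_{n-}\ra\,S_{n-,q+}(E)\,\la\psi_{q+},f\ra ,
\end{equation}
where the right side is $0$ if $q=0$. If (ii) holds, then $\la g,R(z)f\ra=\la g,\tilde R(z)f\ra$, and \eqref{eq:RS} implies (i).

Assume (i) from now on. The function $z\mapsto\la g,(R(z)-\tilde R(z))f\ra$ is a linear combination of Herglotz functions. It is therefore a quotient of bounded analytic functions on the upper half-plane. By \eqref{eq:RS} its boundary values vanish on a set of positive measure, so it vanishes identically. By density this holds for all $f,g\in\cH_0$, and taking adjoints extends it to the lower half-plane. The spectral theorem then yields
\begin{equation}\label{eq:dyn}
\la g,e^{-itH}f\ra=\la g,e^{-it\tilde H}f\ra\qquad\text{for all }f,g\in\cH_0,\ t\in\R .
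\end{equation}

\emph{Step 2: an intertwining operator that commutes with $x$.}
Let $u(t)=e^{-itH}f$ with $f\in\cD$. If $\chi$ is nondecreasing with $\chi'\in C_c^\infty(\R)$, then
\[
\frac{d}{dt}\int\chi(x-t)|u|^2=\int\chi'(x-t)\big(u^*\sigma_3u-|u|^2\big)\le0 .
\]
The same computation applies backward in time, so $e^{-itH}\cH_0\subset\cH_{|t|}$. On the other hand, Proposition \ref{prop:ucp} shows that an element of $\cH_T$ orthogonal to $e^{-itH}\cH_0$ for all $|t|<T$ is zero. Thus
\begin{equation}\label{eq:control}
\overline{\operatorname{span}}\,\{e^{-itH}f:\ f\in\cH_0,\ |t|<T\}=\cH_T\qquad(T>0),
\end{equation}
and likewise for $\tilde H$.

By \eqref{eq:dyn}, the rule $Ue^{-itH}f=e^{-it\tilde H}f$ for $f\in\cH_0$ preserves inner products. By \eqref{eq:control} it defines a unitary operator $U$ on $L^2$ with $U\cH_T=\cH_T$ for all $T>0$. Moreover $U$ is the identity on $\cH_0$. Therefore $U$ commutes with every bounded function of $x$. Finally, $Ue^{-itH}=e^{-it\tilde H}U$, so $U\cD=\cD$ and $UH=\tilde HU$.

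\emph{Step 3: $U$ is a gauge transformation.}
For $\chi\in C_c^\infty(\R_x)$ we have $[H,\chi]=[\tilde H,\chi]=-i\chi'\sigma_3$. Since $U[H,\chi]=[\tilde H,\chi]U$, the operator $U$ commutes with $\sigma_3$. Write $U=\operatorname{diag}(U_+,U_-)$, $p_\pm=v_0\pm v_3$ and $\nu=v_1-iv_2$. On $\cD_0$, the identity $UH=\tilde HU$ gives
\begin{equation}\label{eq:components}
U_\pm(D_x\pm p_\pm)=(D_x\pm\tilde p_\pm)U_\pm,\qquad U_+(\fa+\nu)=(\fa+\tilde\nu)U_- .
\end{equation}
Since $\cD_0$ is a core for $D_x$, the first identity extends to the corresponding unitary groups. If $u$ is supported in $\{x\le0\}$ and the bounded real function $p$ vanishes there, then
\[
\big(e^{-it(D_x+p)}u\big)(x,y)=\exp\Big(-i\int_0^xp(x',y)\,dx'\Big)u(x-t,y).
\]
We have $U_\pm u=u$ for such $u$, and their translates are dense in $L^2$. It follows that $U_\pm$ is multiplication by
\[
g_\pm=\exp\Big(\pm i\int_0^x(p_\pm-\tilde p_\pm)(x',y)\,dx'\Big).
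\]
Since $U_-\cD_0=\cD_0$, we have $g_-\in H^1_{\rm loc}$. The second identity in \eqref{eq:components} now reads
\[
(g_+-g_-)\,\partial_yu=\big(\partial_yg_-+(y+\tilde\nu)g_--(y+\nu)g_+\big)u,\qquad u\in C_c^\infty(\R^2).
\]
Taking $u=1$ and then $u=y$ on a large ball gives $g_+=g_-=:g$ and $\partial_yg=(\nu-\tilde\nu)g$.

Thus $g$ is Lipschitz, unimodular and equal to $1$ for $x<0$. So $g=e^{i\theta}$ with $\theta$ real, Lipschitz and zero for $x<0$. Differentiating $g$ gives
\[
\partial_x\theta=w_3+w_0=w_3-w_0,\qquad i\partial_y\theta=w_1-iw_2 .
\]
Hence $w_0=w_1=0$, $w_3=\partial_x\theta$ and $w_2=-\partial_y\theta$, which is (ii).
\end{proof}

\paragraph{High-energy limit.}
Let $\omega=(\omega_1,\omega_2)=(\cos\vartheta,\sin\vartheta)$ with $\omega_1\neq0$, and let $\omega^\perp=(-\omega_2,\omega_1)$. The X-ray transform $X_\omega f(\bx)=\int_\R f(\bx+t\omega)\,dt$ depends only on $s=\omega^\perp\cdot\bx$. If $f$ is bounded with compact support, the Fourier transform of $X_\omega f$ in $s$ is $r\mapsto\hat f(r\omega^\perp)$. We set
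\[
q_\omega=v_0+\omega_1v_3-\omega_2v_2 .
\]
The next lemma is proved in Appendix \ref{app:HE}.

\begin{lemma}\label{lem:HE}
Let $V$ and $\tilde V$ satisfy \eqref{eq:SR}, and let $\omega_1\ne0$.
\begin{enumerate}[(a)]
\item $|e^{-iX_\omega q_\omega}-e^{-iX_\omega\tilde q_\omega}|\le d_0$ almost everywhere.
\item Suppose that $V-\tilde V=w_1\sigma_1$, that $h>2$, and that $w_1$ is Lipschitz with
\begin{equation}\label{eq:mass}
\la y\ra|w_1|+|\nabla w_1|\le C\la x\ra^{-h}.
\end{equation}
Then $|\partial_sX_\omega w_1|\le2d_1$ almost everywhere.
\end{enumerate}
\end{lemma}

Together with Theorem \ref{thm:refl}, part (a) identifies all strip-supported potentials with given data.

\begin{corollary}\label{cor:strip}
Let $V$ and $\tilde V$ be bounded, Hermitian and supported in $[x_L,x_R]\times\R$. Then $S(E)=\tilde S(E)$ for a.e.\ large $E$ if and only if $V=\tilde V+V_\theta$, where $\theta$ is real, Lipschitz, zero for $x<x_L$, and equal to an element of $2\pi\Z$ for $x>x_R$. If $V-\tilde V\in C_c^\infty$, then $\theta\in C_c^\infty$.
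\end{corollary}

\begin{proof}
Sufficiency was shown in Section \ref{sec:prelim}. Conversely, Theorem \ref{thm:refl} provides $\theta$, which equals a constant $c$ for $x>x_R$. For $\omega_1>0$ we have $X_\omega(q_\omega-\tilde q_\omega)=c$, so $c\in2\pi\Z$ by Lemma \ref{lem:HE}(a). If $\nabla\theta\in C_c^\infty$, then $\theta$ is smooth and constant outside a disk, and that constant is $0$.
\end{proof}

The last assertion is the converse of \cite[Proposition 2.1]{BWW}.

Lemma \ref{lem:HE}(a) controls the X-ray transform only modulo $2\pi$. For measurable potentials this transform need not be continuous, but it still cannot jump from one branch to another.

\begin{lemma}\label{lem:branch}
If $d_0<2$, then for a.e.\ $\omega$ there is an integer $k(\omega)$ such that
\[
|X_\omega(q_\omega-\tilde q_\omega)-2\pi k(\omega)|\le\tfrac\pi2d_0\qquad\text{for a.e.\ }s.
\]
\end{lemma}

\begin{proof}
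Let $b=\pi d_0/2<\pi$. By Lemma \ref{lem:HE}(a), the function $F=X_\omega(q_\omega-\tilde q_\omega)$ lies within $2\arcsin(d_0/2)\le b$ of $2\pi\Z$. Let $2\pi k(s)$ be the point of $2\pi\Z$ nearest to $F(s)$.

If $f$ is bounded with compact support, then $\int_0^\pi\int_\R|r||\hat f(r\omega^\perp)|^2\,dr\,d\vartheta=\int|\hat f|^2<\infty$. So $X_\omega f\in H^{1/2}(\R)$ for a.e.\ $\omega$. Applying this to the truncations of $w_0,w_2,w_3$, we find that for a.e.\ $\omega$ all the functions
\[
F_N=X_\omega\big(1_{|\bx|<N}(q_\omega-\tilde q_\omega)\big),\qquad N=1,2,\dots,
\]
belong to $H^{1/2}(\R)$.

Fix such an $\omega$, a bounded interval $I$ and $b'\in(b,\pi)$. By \eqref{eq:SR}, $F_N\to F$ uniformly on $I$. Hence $|F_N-2\pi k|\le b'$ on $I$ for large $N$, and so $|k(s)-k(s')|\le C|F_N(s)-F_N(s')|$ there. It follows that
\[
\int_I\int_I\frac{|k(s)-k(s')|^2}{|s-s'|^2}\,ds\,ds'<\infty .
\]
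A measurable integer-valued function with this property is constant a.e.\ on $I$ \cite{Bre}. Since $I$ is arbitrary, the lemma follows.
\end{proof}

\paragraph{Reconstruction of short-range potentials.}

\begin{theorem}\label{thm:SR}
Let $V$ and $\tilde V$ be Hermitian and satisfy \eqref{eq:SR}. Assume that $d_0=0$.
\begin{enumerate}[(a)]
\item The limits $c_j(x)=\lim_{Y\to\infty}Y^{-1}\int_0^Yw_j(x,y)\,dy$, $j=0,2$, exist for a.e.\ $x$. The function $\theta=\int_{-\infty}^xw_3(x',y)\,dx'$ is Lipschitz, and
\[
V-\tilde V=V_\theta+c_0(x)\sigma_0+c_2(x)\sigma_2+w_1\sigma_1 .
\]
\item Suppose that $c_0=c_2=0$, which is the case if $V-\tilde V\to0$ as $y\to+\infty$ for a.e.\ $x$. Then $w_0=0$, $\partial_xw_2+\partial_yw_3=0$, and $e^{i\theta}\to1$ uniformly as $|x|\to\infty$.
\item If in addition $d_1=0$, $h>2$ and \eqref{eq:mass} holds, then $V=\tilde V+V_\theta$.
\end{enumerate}
In particular, for every $h>1$, the scattering matrix at high energies determines a scalar potential among those that satisfy \eqref{eq:SR} and tend to $0$ as $y\to+\infty$.
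\end{theorem}

\begin{proof}
(a) Apply Lemma \ref{lem:branch} to $\omega$ and to $-\omega$, and take the sum and the difference. For a.e.\ $\omega$, both $X_\omega w_0$ and $X_\omega(\omega_1w_3-\omega_2w_2)$ are then constant in $s$.

Let $\Psi(\bx)=b(x)\rho(y)$ with $\hat b\in C_c^\infty(\R)$ and $\hat\rho\in C_c^\infty(\R\setminus\{0\})$. Fourier inversion in polar coordinates gives
\[
\Psi(\bx)=\int_0^\pi\Psi_\omega(\omega^\perp\cdot\bx)\,d\vartheta,\qquad \Psi_\omega(s)=\frac1{4\pi^2}\int_\R e^{irs}\hat\Psi(r\omega^\perp)|r|\,dr .
\]
The $\Psi_\omega$ form a bounded family of Schwartz functions with integral zero, and they vanish when $|\omega_1|$ is small. Fubini's theorem therefore applies, and
\begin{align*}
\int w_0\Psi\,d\bx&=\int_0^\pi\!\!\int_\R (X_\omega w_0)\,\Psi_\omega\,ds\,d\vartheta=0,\\
\int(w_3\partial_y\Psi+w_2\partial_x\Psi)\,d\bx&=\int_0^\pi\!\!\int_\R X_\omega(\omega_1w_3-\omega_2w_2)\,\Psi'_\omega\,ds\,d\vartheta=0 .
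\end{align*}

Let $b$ vary, and let $\rho$ run through a countable dense family. The first identity shows that for a.e.\ $x$ the bounded function $w_0(x,\cdot)$ has Fourier transform supported at the origin. It is thus a constant $c_0(x)$.

Since $w_3=\partial_x\theta$, the second identity says that $x\mapsto\int(w_2\rho-\theta\rho')\,dy$ has zero derivative. This function tends to $0$ as $x\to-\infty$, so it vanishes. Hence for a.e.\ $x$ the distribution $(w_2+\partial_y\theta)(x,\cdot)$ has Fourier transform supported at the origin, and it is a polynomial. As $w_2$ and $\theta$ are bounded, its primitive grows at most linearly. The polynomial is therefore a constant, and averaging in $y$ identifies it as $c_2(x)$. This proves (a), and also that $|\nabla\theta|\le C\la x\ra^{-h}$.

(b) The first two assertions follow from (a). The function $\theta$ converges uniformly as $x\to\pm\infty$. The limit at $-\infty$ is $0$. The limit at $+\infty$ is a constant $c$, because $\partial_y\theta\to0$ uniformly. For $\omega_1>0$ we have $X_\omega(q_\omega-\tilde q_\omega)=c$, so $e^{ic}=1$ by Lemma \ref{lem:HE}(a).

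(c) By (b), replacing $\tilde V$ by $\tilde V+V_\theta$ preserves \eqref{eq:SR} and $\tilde S$. We may thus assume that $V-\tilde V=w_1\sigma_1$. By Lemma \ref{lem:HE}(b), $X_\omega w_1$ is constant in $s$. The argument used for $w_0$ shows that $w_1$ is independent of $y$, and \eqref{eq:mass} forces $w_1=0$.
\end{proof}

\begin{remark}\label{rem:KG}
Terms independent of $y$ are a true obstruction for the Klein--Gordon operator $-\Delta+y^2+V$, which is also considered in \cite{BWW}. For $V=-2\operatorname{sech}^2(x-c)$ the modes decouple. Each has reflection coefficient $0$ and transmission coefficient $(|\xi|+i)/(|\xi|-i)$, whatever the value of $c$. So uniqueness in the class \eqref{eq:SR} is false for that operator.
\end{remark}

The Dirac operator has no scalar example of this kind. The proof uses analyticity in the level index, in the spirit of the complex angular momentum method; see for instance \cite{DN}.

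\begin{proposition}\label{prop:1d}
Let $V$ and $\tilde V$ be scalar and satisfy \eqref{eq:SR}, with $V$ independent of $y$. If $S(E)=\tilde S(E)$ for a.e.\ large $E$, then $V=\tilde V$. In particular, no nonzero scalar potential satisfying \eqref{eq:SR} is transparent at all large energies.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:SR}(a), $\tilde V$ is also independent of $y$, so the levels decouple for both potentials. Write $V=v(x)\sigma_0$. On level $n\ge1$, put $\mu=\sqrt{2n}$ and $\xi=\sqrt{E^2-\mu^2}>0$. Write a solution of $(H-E)\psi=0$ as
\[
\psi=a(x)e^{i\xi x}\binom{E+\xi}{\mu}+\mu\,b(x)e^{-i\xi x}\binom{\mu}{E+\xi}.
\]
The equation becomes
\begin{equation}\label{eq:ab}
a'=-\frac{iv}{\xi}\big(Ea+(E^2-\xi^2)e^{-2i\xi x}b\big),\qquad b'=\frac{iv}{\xi}\big(e^{2i\xi x}a+Eb\big).
\end{equation}

Fix $\xi>0$ and solve \eqref{eq:ab} for all $E\in\C$ with $(a,b)(-\infty)=(1,0)$. Gronwall's inequality for $(a,(1+|E|)b)$ shows that $a(+\infty)$ and $b(+\infty)$ are entire functions of $E$ of exponential type. The scattering matrix determines the asymptotic amplitudes of all solutions. So for a.e.\ $\xi$ it determines these two functions at $E=\sqrt{\xi^2+2n}$ for all large $n$. About $r^2/2$ of these points lie in $\{|E|<r\}$, whereas a nonzero function of exponential type has $O(r)$ zeros there. Both functions are therefore determined on $\C$.

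At $E=\pm\xi$, the system \eqref{eq:ab} gives $a=e^{\mp i\Theta}$ with $\Theta=\int_{-\infty}^xv$, and $(ab)'=i\xi^{-1}v\,e^{2i\xi x}a^2$. Thus we know $\int v\,e^{\mp2i\Theta}e^{2i\xi x}dx$ for a.e.\ $\xi>0$. Conjugating one of these two integrals, we obtain the Fourier transform of $ve^{-2i\Theta}=\frac i2(e^{-2i\Theta})'$ on all of $\R$. This determines $e^{-2i\Theta}$, and hence $v$.
\end{proof}

\paragraph{Stability.}
We use the norms $\|f\|_{\dot H^\alpha}^2=(2\pi)^{-2}\int|k|^{2\alpha}|\hat f(k)|^2dk$.

\begin{theorem}\label{thm:stab}
Let $V$ and $\tilde V$ be Hermitian and satisfy \eqref{eq:SR}, with $V-\tilde V$ supported in a disk of radius $\varrho$. If $d_0<2$, then
\[
\|w_0\|_{\dot H^{-1/2}}\le\frac\pi2\sqrt\varrho\;d_0,\qquad \|\partial_xw_2+\partial_yw_3\|_{\dot H^{-3/2}}\le\frac\pi2\sqrt\varrho\;d_0 .
\]
If moreover $h>2$ and $w_1$ is Lipschitz, then $\|w_1\|_{\dot H^{1/2}}\le2\sqrt\varrho\;d_1$.
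\end{theorem}

No a priori bound on the potentials enters the constants. The condition $d_0<2$ only excludes the largest value that unitarity allows.

\begin{proof}
Lines that miss the disk show that $k(\omega)=0$ in Lemma \ref{lem:branch}. Combining $\omega$ and $-\omega$, we get for a.e.\ $\omega$ and $s$
\[
|X_\omega w_0|\le\tfrac\pi2d_0,\qquad|X_\omega(\omega_1w_3-\omega_2w_2)|\le\tfrac\pi2d_0 .
\]
Both transforms are supported in an interval of length $2\varrho$. Plancherel's theorem in $s$ gives
\[
2\pi\|w_0\|^2_{\dot H^{-1/2}}=\int_0^\pi\!\!\int_\R|X_\omega w_0|^2\,ds\,d\vartheta\le2\pi\varrho\Big(\frac\pi2d_0\Big)^2 .
\]
At $k=r\omega^\perp$, the Fourier transform of $\partial_xw_2+\partial_yw_3$ equals $ir(\omega_1\hat w_3-\omega_2\hat w_2)$. The second estimate therefore follows in the same way.

For the third we may assume $d_1<\infty$, so that $d_0=0$. By Theorem \ref{thm:SR}(b), a gauge transformation that preserves $\tilde S$ reduces us to $V-\tilde V=w_1\sigma_1$. Then $|\partial_sX_\omega w_1|\le2d_1$ by Lemma \ref{lem:HE}(b). We conclude using $2\pi\|w_1\|_{\dot H^{1/2}}^2=\int_0^\pi\int_\R|\partial_sX_\omega w_1|^2\,ds\,d\vartheta$.
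\end{proof}

\section{Conclusions}\label{sec:conclu}

For bounded Hermitian potentials supported in a strip, and more generally for short-range potentials vanishing on a left half-plane, gauge invariance is the only obstruction to uniqueness. No assumption on size, regularity or transverse decay is needed, and measurements on one side suffice. For scalar potentials that tend to $0$ as $y\to+\infty$, uniqueness holds in the whole short-range regime $h>1$.

One would like uniqueness modulo gauge for every pair of potentials satisfying \eqref{eq:SR}. When the potentials extend to infinity in both directions along the interface, two points remain open. The first is to exclude the terms $c_0(x)$ and $c_2(x)$ of Theorem \ref{thm:SR} in general. Proposition \ref{prop:1d} settles one case, and Remark \ref{rem:KG} shows that a proof must use more than the waveguide geometry. The second is to recover the mass term without the assumptions $h>2$ and \eqref{eq:mass}.

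\appendix
\section*{Appendix}
Appendix \ref{app:ucp} proves the unique continuation property behind Theorem \ref{thm:refl}. Appendix \ref{app:HE} proves Lemma \ref{lem:HE}.

\section{Unique continuation for the Dirac system}\label{app:ucp}

\begin{proposition}\label{prop:ucp}
Let $V$ be bounded and Hermitian, $f\in L^2$ and $T>0$. If $e^{-itH}f$ vanishes on $\{x<0\}$ for all $|t|<T$, then $f$ vanishes on $\{x<T\}$.
\end{proposition}

For smooth coefficients, results of this type are obtained by squaring the Dirac operator \cite{KL}. A bounded potential cannot be differentiated, so we prove a first-order Carleman estimate instead. The Gaussian multiplier in time and the final Laplace transform argument come from Tataru \cite{Tat} and H\"ormander \cite{Hor}.

In this appendix, functions of $(t,x)$ take values in $\fh$, and $\|\cdot\|$ is the norm of $L^2(\R^2_{t,x};\fh)$. Fix $|\beta|<1$ and $\kappa\ge1$, and set
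\[
K=\frac{16\kappa}{(1-\beta^2)^2},\qquad\varepsilon=\frac1{4K},\qquad\ell=x-\beta t,\qquad\varphi=-\ell+\frac K2\ell^2-\frac\kappa2t^2 .
\]
Subscripts on $\varphi$ denote derivatives. For a small parameter $\hbar>0$, let $Q=e^{-\varepsilon\hbar D_t^2/2}$ and
\[
Y_j=\hbar(D_j-\varepsilon\varphi_{jt}D_t)+i\varphi_j\quad(j\in\{t,x\}),\qquad L=Y_t+\sigma_3Y_x+\hbar A .
\]
Since $Qt=(t+i\varepsilon\hbar D_t)Q$, we have
\begin{equation}\label{eq:conj}
Qe^{\varphi/\hbar}\,\hbar(D_t+H_0)=L\,Qe^{\varphi/\hbar}.
\end{equation}

\begin{lemma}\label{lem:carleman}
There are $r_0,\hbar_0,C_0>0$ such that
\[
\|v\|\le C_0\big(\hbar^{-1/2}\|Lv\|+\|\hbar D_tv\|\big)
\]
whenever $\hbar<\hbar_0$ and $v\in H^1(\R^2;\fh)$ satisfies $Av\in L^2$ and is supported in $\{|t|,|x|\le r_0\}$.
\end{lemma}

\begin{proof}
By density, we may assume that $v$ is smooth and involves finitely many levels. We take $r_0\le1$. Constants below depend only on $\beta$ and $\kappa$. Let
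\[
\mathrm r(w)=\|tw\|+\|xw\|+\|\hbar D_tw\|,
\]
and let $\mathcal E$ stand for any linear combination of $t$, $x$ and $\hbar D_t$ with constant matrix coefficients. Then
\begin{equation}\label{eq:Y}
Y_x=\hbar D_x-i+\mathcal E,\qquad Y_t=i\beta+\mathcal E,\qquad L=\hbar H_0+i\beta-i\sigma_3+\mathcal E .
\end{equation}

\emph{Step 1: a second-order estimate.}
A direct computation gives
\[
[Y_t,Y_x]=0,\qquad[Y_k^*,Y_j]=\gamma_{jk}:=2\hbar(\varphi_{jk}-\varepsilon\varphi_{jt}\varphi_{kt}).
\]
The $\gamma_{jk}$ are constants, so $[(Y_k^*)^2,Y_j^2]=4\gamma_{jk}Y_jY_k^*+2\gamma_{jk}^2$. With $L'=Y_t-\sigma_3Y_x-\hbar A$, we have
\[
P:=L'L=Y_t^2-Y_x^2-\hbar^2A^2 .
\]
Put $N=Y_x+\beta Y_t$. We use $\varphi_{xx}=K$, $\varphi_{xt}=-K\beta$ and $\varphi_{tt}=K\beta^2-\kappa$. For a Schwartz function $w$ with finitely many levels,
\begin{align*}
\|Pw\|^2&\ge\la w,[P^*,P]w\ra\\
&\ge8\hbar\Big(K\|N^*w\|^2-\kappa\|Y_t^*w\|^2-\varepsilon\|K\beta N^*w-\kappa Y_t^*w\|^2\Big)-C\hbar^2\|w\|^2\\
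&\ge8\hbar\Big(\frac K2\|N^*w\|^2-\frac{3\kappa}2\|Y_t^*w\|^2\Big)-C\hbar^2\|w\|^2 .
\end{align*}
By \eqref{eq:Y}, $N^*=\hbar D_x+i(1-\beta^2)+\mathcal E$. Therefore
\[
\|N^*w\|^2\ge\tfrac12(1-\beta^2)^2\|w\|^2-C\,\mathrm r(w)^2,\qquad\|Y_t^*w\|^2\le2\|w\|^2+C\,\mathrm r(w)^2 .
\]
Since $\frac K4(1-\beta^2)^2-3\kappa=\kappa\ge1$, we obtain for small $\hbar$
\begin{equation}\label{eq:second}
\|w\|\le\hbar^{-1/2}\|Pw\|+C\,\mathrm r(w).
\end{equation}

\emph{Step 2: bounded frequencies.}
Let $\Pi=\chi(\hbar^2(D_t^2+D_x^2+A^2))$, where $\chi\in C_c^\infty(\R;[0,1])$ equals $1$ on $[0,9]$. This operator commutes with $\sigma_3$, $A$, $D_t$ and $D_x$. Its commutators with $t$ and $x$ have the form $\hbar\,m(\hbar D_t,\hbar D_x,\hbar^2A^2)$ with $m\in C_c^\infty(\R^3)$.

For each such $m$, and for $\Pi$ itself, we have $\|L'mg\|\le C\|g\|$ when $g$ is supported in $\{|t|,|x|\le1\}$. Writing $P\Pi v=L'\Pi Lv+L'[L,\Pi]v$, we get $\|P\Pi v\|\le C\|Lv\|+C\hbar\|v\|$. Then \eqref{eq:second} gives
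\[
\|\Pi v\|\le C\hbar^{-1/2}\|Lv\|+C\hbar^{1/2}\|v\|+C\,\mathrm r(v).
\]

\emph{Step 3: large frequencies.}
For $w=(1-\Pi)v$, the choice of $\chi$ and \eqref{eq:Y} give
\[
3\|w\|\le\|\hbar H_0w\|+\|\hbar D_tw\|\le\|Lw\|+2\|w\|+C\,\mathrm r(w).
\]
Hence $\|w\|\le\|Lv\|+C\hbar\|v\|+C\,\mathrm r(v)$.

We add the bounds of Steps 2 and 3 and use $\mathrm r(v)\le2r_0\|v\|+\|\hbar D_tv\|$. For small $r_0$ and $\hbar$, the multiples of $\|v\|$ on the right are absorbed by the left side.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ucp}]
Let $u(t)=e^{-itH}f$. Mollifying in $t$ decreases $T$ by an arbitrarily small amount, so we may assume that $u\in C^\infty(\R;\cD)$. Let $\Sigma\subset\R^2_{t,x}$ be the support of $u$. It suffices to show that $\Sigma$ misses the triangle $\{x\ge0,\ |t|+x<T\}$. Suppose that it does not.

\emph{Choice of the weight.}
For small $a>0$, the function $x+\sqrt{t^2+a^2}$ attains on $\Sigma\cap\{x\ge0\}$ a minimum smaller than $T$, at some point $(t_0,x_0)$. Since $|t_0|<T$, we have $\Sigma\subset\{x\ge0\}$ near this point. So the point is a local minimum on all of $\Sigma$.

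Move the origin to $(t_0,x_0)$ and put $\beta=-t_0/\sqrt{t_0^2+a^2}$. By Taylor's formula, $\ell\ge-t^2/(2a)$ on $\Sigma$ near the origin. Take $\kappa=2+3/(2a)$. At points of $\Sigma$ close enough to the origin that also $|\ell|\le1/K$,
\[
\varphi\le-\ell/2-t^2\quad\text{if }\ell\ge0,\qquad\varphi\le-t^2<0\quad\text{if }\ell<0 .
\]
After decreasing $r_0$, we thus have $\varphi<0$ on $\Sigma\cap\{|t|,|x|\le r_0\}$, except at the origin.

\emph{An exponential bound.}
Let $\zeta(t,x)$ be a smooth cutoff supported in $\{|t|,|x|\le r_0/3\}$ and equal to $1$ near the origin. Set $G=e^{\varphi/\hbar}\zeta u$, so that $\|G\|\le C$. Below, $c$ denotes positive constants independent of $\hbar$. Since $V$ does not depend on $t$, it commutes with $Q$, and \eqref{eq:conj} gives
\[
(L+\hbar V)QG=\hbar\,Qe^{\varphi/\hbar}[D_t+H_0,\zeta]u=O(e^{-c/\hbar}).
\]
The kernel of $Q$ is $(2\pi\varepsilon\hbar)^{-1/2}e^{-(t-t')^2/(2\varepsilon\hbar)}$. So the norm of $QG$ on $\{|t|\ge2r_0/3\}$ is $O(e^{-c/\hbar})$. Splitting the time frequencies at $|\hbar D_t|=1/(4C_0)$ gives
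\[
\|\hbar D_tQG\|\le(4C_0)^{-1}\|QG\|+Ce^{-c/\hbar}.
\]
Apply Lemma \ref{lem:carleman} to $v=\zeta_1(t)QG$, where $\zeta_1\in C_c^\infty((-r_0,r_0);[0,1])$ equals $1$ for $|t|\le2r_0/3$. We obtain
\[
\|QG\|\le\big(C\hbar^{1/2}+\tfrac14\big)\|QG\|+Ce^{-c/\hbar}.
\]
Hence $\|QG\|\le Ce^{-c/\hbar}$ for small $\hbar$.

\emph{Conclusion.}
Let $g\in L^2(\R^2;\fh)$ have time frequencies in a bounded set, so that $\|Q^{-1}g\|$ stays bounded as $\hbar\to0$. Let $\mathrm m$ be the image under $\varphi$ of the compactly supported measure $\la g,\zeta u\ra_\fh\,dt\,dx$. With $\tau=1/\hbar$,
\[
\int e^{\tau s}\,d\mathrm m(s)=\la Q^{-1}g,QG\ra=O(e^{-c\tau})\qquad(\tau\to+\infty).
\]
The function $e^{c\tau}\int e^{\tau s}d\mathrm m(s)$ is entire of exponential type. It is bounded on the imaginary axis and on the positive real axis. By the Phragm\'en--Lindel\"of principle it is bounded in the right half-plane. By the Paley--Wiener theorem, $\mathrm m$ vanishes on $(-c,\infty)$.

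Such $g$ are dense and $c$ does not depend on $g$, so $\zeta u=0$ on $\{\varphi>-c\}$. This set is a neighborhood of the origin, which contradicts $0\in\Sigma$.
\end{proof}

\section{High-energy asymptotics}\label{app:HE}

We follow the time-dependent strategy of \cite{EW,Jung}. Fix $\omega$ with $\omega_1\ne0$, and let $e_\omega\in\C^2$ be a unit vector with $(\omega_1\sigma_3-\omega_2\sigma_2)e_\omega=e_\omega$. Then
\[
e_\omega^*\sigma_1e_\omega=0,\qquad e_\omega^*\sigma_2e_\omega=-\omega_2,\qquad e_\omega^*\sigma_3e_\omega=\omega_1,\qquad e_\omega^*Ve_\omega=q_\omega .
\]
For scalar $f\in L^2(\R^2)$, set $J_\lambda f=e^{i\lambda\omega\cdot\bx}f\,e_\omega$. We also define
\[
\cU(t)=e^{-it(\omega\cdot D+q_\omega)},\qquad\Gamma_\pm(\bx)=\exp\Big(i\int_0^{\pm\infty}q_\omega(\bx+t\omega)\,dt\Big).
\]
Explicitly, $\cU(t)f=\exp\big(-i\int_{-t}^0q_\omega(\cdot+t'\omega)\,dt'\big)f(\cdot-t\omega)$. All limits below are taken in $L^2$ as $\lambda\to+\infty$.

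\begin{lemma}\label{lem:WKB}
For every $f\in L^2(\R^2)$ and $t\in\R$, we have $e^{-it(H-\lambda)}J_\lambda f-J_\lambda\cU(t)f\to0$.
\end{lemma}

\begin{proof}
By density we may assume $f\in C_c^\infty$. Suppose first that $V\in C_c^\infty$. Conjugation by $e^{i\lambda\omega\cdot\bx}$ turns $H-\lambda$ into $H-2\lambda\Pi_\omega$, where $\Pi_\omega$ is the orthogonal projection onto $e_\omega^\perp$. Let $u_0=(\cU(t)f)e_\omega$ and $u_1=(D_t+H)u_0$. Then $e_\omega^*u_1=0$, and so
\[
(D_t+H-2\lambda\Pi_\omega)\Big(u_0+\frac{u_1}{2\lambda}\Big)=\frac{1}{2\lambda}(D_t+H)u_1=O(\lambda^{-1}),
\]
locally uniformly in $t$. Duhamel's formula proves the claim.

For general $V$, choose uniformly bounded Hermitian $V^k\in C_c^\infty$ with $V^k\to V$ a.e. Duhamel's formula and the smooth case give
\[
\limsup_{\lambda\to\infty}\big\|\big(e^{-itH}-e^{-it(H_0+V^k)}\big)J_\lambda f\big\|\le\int_{-|t|}^{|t|}\big\|\,|V-V^k|\,f(\cdot-t'\omega)\big\|\,dt' .
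\]
The right side tends to $0$ as $k\to\infty$. It also bounds the change in $\cU(t)f$ when $V$ is replaced by $V^k$.
\end{proof}

Now let $\hat f\in C_c^\infty(\R^2)$. Choose $\chi\in C^\infty(\R;[0,1])$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$, and define
\[
F_\lambda=\chi(A^2/\lambda^2)J_\lambda f .
\]
This cutoff removes the high levels, which travel slowly along the interface.

\begin{lemma}\label{lem:packet}
We have $F_\lambda-J_\lambda f\to0$. Uniformly for large $\lambda$,
\begin{gather}
\|(H_0-\lambda)F_\lambda\|\le C,\qquad\|\la x\ra^{-h}e^{-itH_0}F_\lambda\|\le C\la t\ra^{-h},\label{eq:free}\\
\|e^{-itH}W_\pm F_\lambda-e^{-itH_0}F_\lambda\|\le C\la t\ra^{1-h}\qquad(\pm t\ge0).\label{eq:cook}
\end{gather}
Moreover, for each $t\in\R$,
\begin{equation}\label{eq:limit}
e^{-it(H-\lambda)}W_\pm F_\lambda-J_\lambda\big(\Gamma_\pm f(\cdot-t\omega)\big)\to0 .
\end{equation}
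\end{lemma}

\begin{proof}
The first claim follows from $(A^2/\lambda^2-\omega_2^2)J_\lambda f\to0$ and $|1-\chi(s)|\le|s-\omega_2^2|$. The first bound in \eqref{eq:free} holds because $A^2$ commutes with $H_0$ and $(H_0-\lambda)J_\lambda f=e^{i\lambda\omega\cdot\bx}H_0(fe_\omega)$.

The Fourier transform of $F_\lambda$ in $x$ is supported in $\{|\xi-\lambda\omega_1|\le C\}$ and in the levels with $2n\le3\lambda^2$. Its $\xi$-derivatives of each order are bounded in $L^2(\R_\xi;\fh)$, uniformly in $\lambda$. On level $n$,
\[
e^{-it(\xi\sigma_3+A)}=\sum_\pm e^{\mp it\Omega}\,\frac12\Big(1\pm\frac{\xi\sigma_3+A}{\Omega}\Big),\qquad\Omega=\sqrt{\xi^2+2n}.
\]
On the support, $|\partial_\xi\Omega|\ge|\omega_1|/6$ for large $\lambda$. The $\xi$-derivatives of $\partial_\xi\Omega$ and of the two projections are bounded there, uniformly in $n$ and $\lambda$. We integrate by parts in $\xi$ on each level and sum the squares over the levels. This gives, for every $N$,
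\[
\|(e^{-itH_0}F_\lambda)(x,\cdot)\|_\fh\le C_N|t|^{-N}\qquad\text{for }|x|\le|\omega_1t|/12 .
\]
The second bound in \eqref{eq:free} follows. Integrating $\frac{d}{dt}e^{itH}e^{-itH_0}F_\lambda=ie^{itH}Ve^{-itH_0}F_\lambda$ then gives \eqref{eq:cook}.

By \eqref{eq:cook}, $W_\pm F_\lambda=e^{iTH}e^{-iTH_0}F_\lambda+O(|T|^{1-h})$ as $T\to\pm\infty$, uniformly in $\lambda$. For fixed $T$, Lemma \ref{lem:WKB} applied to $H_0$ and to $H$ shows that
\[
e^{iTH}e^{-iTH_0}F_\lambda-J_\lambda\Big(e^{i\int_0^Tq_\omega(\cdot+t'\omega)dt'}f\Big)\to0 .
\]
Letting $T\to\pm\infty$ gives \eqref{eq:limit} at $t=0$. The general case follows from Lemma \ref{lem:WKB} and the identity $\cU(t)(\Gamma_\pm f)=\Gamma_\pm f(\cdot-t\omega)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:HE}]
Let $\hat f,\hat g\in C_c^\infty$, and let $G_\lambda$ be built from $g$ as $F_\lambda$ is from $f$. Fix $E_0>0$ and let $P_0$ be the spectral projection of $H_0$ onto $(-\infty,E_0]$. By \eqref{eq:free},
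\[
\|P_0F_\lambda\|+\|P_0G_\lambda\|=O(\lambda^{-1}),\qquad\|P_0H_0F_\lambda\|=O(1).
\]
Using (F2) on the range of $1-P_0$ and then letting $E_0\to\infty$, we obtain
\begin{equation}\label{eq:data}
\limsup_{\lambda\to\infty}\big|\la G_\lambda,(\bS-\tilde\bS)H_0^jF_\lambda\ra\big|\le d_j\|f\|\|g\|,\qquad j=0,1 .
\end{equation}

(a) We have $\overline{\Gamma_+}\Gamma_-=e^{-iX_\omega q_\omega}$. So \eqref{eq:limit} gives
\[
\la G_\lambda,\bS F_\lambda\ra=\la W_+G_\lambda,W_-F_\lambda\ra\to\la g,e^{-iX_\omega q_\omega}f\ra,
\]
and likewise for $\tilde\bS$. By \eqref{eq:data} and density, multiplication by $e^{-iX_\omega q_\omega}-e^{-iX_\omega\tilde q_\omega}$ has norm at most $d_0$.

(b) The mass term does not appear in the limit (a), so we compare the squares of the two operators. Since $\sigma_1$ anticommutes with $\sigma_2$ and $\sigma_3$, we have on $\cD$
\[
w_1\sigma_1H+\tilde Hw_1\sigma_1=Z:=w_1(2y+v_1+\tilde v_1)+2v_0w_1\sigma_1+(\partial_xw_1)\sigma_2+(\partial_yw_1)\sigma_3 .
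\]
The matrix $Z$ is Hermitian, and $|Z|\le C\la x\ra^{-h}$ by \eqref{eq:mass}. Let
\[
u(t)=e^{-itH}W_-F_\lambda,\qquad\tilde u(t)=e^{-it\tilde H}\tilde W_+G_\lambda .
\]
The function $\la\tilde u,Hu\ra+\la\tilde H\tilde u,u\ra$ has derivative $-i\la\tilde u,Zu\ra$. It tends to $2\la G_\lambda,\bS H_0F_\lambda\ra$ as $t\to+\infty$ and to $2\la G_\lambda,\tilde\bS H_0F_\lambda\ra$ as $t\to-\infty$. Hence
\begin{equation}\label{eq:identity}
2\la G_\lambda,(\bS-\tilde\bS)H_0F_\lambda\ra=-i\int_\R\la\tilde u(t),Zu(t)\ra\,dt .
\end{equation}

By \eqref{eq:free} and \eqref{eq:cook}, we have $\|Z\tilde u(t)\|\le C\la t\ra^{1-h}$ for $t\ge0$ and $\|Zu(t)\|\le C\la t\ra^{1-h}$ for $t\le0$. Since $h>2$, dominated convergence applies to \eqref{eq:identity}. Here $\tilde q_\omega=q_\omega$, so by \eqref{eq:limit} the integral converges to
\[
\int_{\R^2}\bar g\,f\,e^{-iX_\omega q_\omega}\,X_\omega Z_\omega\,d\bx,\qquad Z_\omega=e_\omega^*Ze_\omega=w_1(2y+v_1+\tilde v_1)+\omega^\perp\cdot\nabla w_1 .
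\]
With \eqref{eq:data}, this gives $|X_\omega Z_\omega|\le2d_1$ almost everywhere. The same bound holds for $-\omega$, and $X_{-\omega}=X_\omega$. Since $Z_\omega-Z_{-\omega}=2\,\omega^\perp\cdot\nabla w_1$, we conclude that
\[
|\partial_sX_\omega w_1|=|X_\omega(\omega^\perp\cdot\nabla w_1)|\le2d_1 .\qedhere
\]
\end{proof}

\end{document}
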